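# A short proof of Tabuada's stabilization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada's theorem recovers an algebraic Calabi–Yau category with a cluster tilting subcategory as the stable category of a dg category with a t-structure. We derive it from a single vanishing lemma, which gives both full faithfulness and essential surjectivity. The proof uses neither Hom-finiteness nor Calabi–Yau duality, and shows that one of the two conditions defining the stable category is redundant. It also avoids a lemma of the original proof which, for $d\ge3$, would imply the strong Nakayama conjecture.

## 1. Statement and context

### The theorem

Let $k$ be a field and $d\ge2$. Let $\mathcal E$ be an essentially small $k$-linear Frobenius category with split idempotents, $\mathcal P$ its subcategory of projective-injectives, and $\mathcal C=\underline{\mathcal E}$. Let $\mathcal T\subset\mathcal C$ be a $d$-cluster tilting subcategory. We use only that $\mathcal T$ is contravariantly finite and that
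$$\mathcal T=\{X\in\mathcal C:\ \mathcal C(T,X[i])=0\text{ for all }T\in\mathcal T,\ 0<i<d\}.$$
Let $\mathcal M\subset\mathcal E$ be the preimage of $\mathcal T$. Let $\mathcal B$ be the dg category of bounded complexes over $\mathcal M$ that are acyclic in $\mathcal E$. Put
$$\mathsf K=K^b(\mathcal M),\quad \mathsf P=K^b(\mathcal P),\quad \mathsf S=\mathsf K/\mathsf P,\quad \mathsf A=H^0\mathcal B,\quad \mathsf D=D(\mathcal B^{op}).$$
Thus $\mathsf D$ is the derived category of covariant dg functors from $\mathcal B$ to complexes. Define the triangle functor
$$G:\mathsf K\to\mathsf D^{op},\qquad GX=\operatorname{Hom}^\bullet(X,-)|_{\mathcal B}.$$
Yoneda's lemma gives
$$\mathsf D(GB,F)=H^0F(B)\qquad(B\in\mathsf A,\ F\in\mathsf D).\tag{1}$$

We show in §2 that $G$ factors through $\mathsf S$, that $\mathsf S/\mathsf A\simeq\mathcal C$, and that $\mathsf A$ has a natural bounded t-structure whose heart has enough projectives. Let $\mathcal U=\mathsf A^{\le0}$, and let $\mathcal Q$ be the category of projectives of the heart. From $(\mathcal B,\mathcal U)$ alone, Tabuada [T, §§5, 7] constructs the following.

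* **A restriction functor.** Let $\tilde{\mathcal Q}\subset\mathcal B$ be the full dg subcategory on the objects of $\mathcal Q$. The dg functors $\mathcal Q\xleftarrow{\sim}\tau_{\le0}\tilde{\mathcal Q}\to\mathcal B$ give a triangle functor $j^*:\mathsf D\to D(\mathcal Q^{op})$. We use only that, naturally in $F$ and $Q$,
$$H^i(j^*F)(Q)=H^iF(Q).\tag{2}$$

* **A t-structure on $\mathsf D^{op}$ extending that of $\mathsf A$.** The compact objects $GB$ with $B\in\mathsf A^{>0}$ generate the aisle of a t-structure on $\mathsf D$ [AJS, Theorem A.1]. We take its opposite. As in [T, (5.1)], this means
$$(\mathsf D^{op})^{\le n}=\{F:\ H^0F(B)=0\text{ for all }B\in\mathsf A^{>n}\}.\tag{3}$$

* **The stable category.** Let $\mathsf D_f\subset\mathsf D^{op}$ consist of the $F$ such that $j^*F$ is perfect and all truncations $\tau_{\ge n}F$ are perfect. Set
$$\operatorname{stab}(\mathcal B,\mathcal U)=\mathsf D_f/\operatorname{per}(\mathcal B^{op})^{op}.$$

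**Theorem.** *Suppose that idempotents split in $\mathcal T$. Then $G$ induces triangle equivalences*
$$\mathsf S\xrightarrow{\ \sim\ }\mathsf D_f\qquad\text{and}\qquad \tilde G:\mathcal C\xrightarrow{\ \sim\ }\operatorname{stab}(\mathcal B,\mathcal U).$$
*Moreover, $\mathsf D_f=\{F: j^*F\text{ is perfect}\}$.*

For $\mathcal C$ Hom-finite and $d$-Calabi–Yau, the equivalence $\tilde G$ is the main theorem of [T] (Theorem 7.1; I use the arXiv numbering).

The splitting of idempotents in $\mathcal T$ is tacit in [T]. It is part of the standing assumptions of [KR, §2.1], and is automatic if $\mathcal E$ is Krull–Schmidt. Stating it loses nothing: §4 shows that Tabuada's conclusion implies it, and that his stated hypotheses do not.

### Previous work

The only proof of this theorem that I know is Tabuada's. It starts from Palu's equivalence $\mathsf S/\mathsf A\simeq\mathcal C$ [P] and the resolutions of Keller and Reiten [KR]. It embeds $\mathsf S$ in a category of right bounded acyclic complexes and proves full faithfulness by a double homotopy limit over Postnikov towers. It then finds the image using a dg quotient, derived induction to $\mathcal T$, duality over $\mathcal T$, and convergence of Postnikov towers in $\mathsf D^{op}$.

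Kalck–Yang [KY], Hanihara [H] and Tomonaga [To] reconstruct $\mathcal C$ from a different datum, a connective dg enhancement of $\mathcal T$. Their quotient descriptions correspond to the equivalence $\mathsf S/\mathsf A\simeq\mathcal C$. For a cluster tilting *object* in a Hom-finite category, [To] also uses Fushimi's Koszul duality [F] to describe $\mathcal C$ as a singularity category. That description is in terms of simple modules rather than the functor $j^*$.

### What is new

1. **The proof.** We replace Postnikov towers by towers whose layers are built from *projectives* of the heart, which are the objects that $j^*$ sees. One vanishing statement, Lemma 5, then replaces all the constructions of the original proof listed above. The argument is in §3. Section 2 reproves the known inputs, so no result of [T], [P] or [KR] is assumed.

2. **A stronger statement.** The truncation condition in the definition of $\mathsf D_f$ is redundant. Hom-finiteness and the Calabi–Yau hypothesis are not needed.

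3. **The removal of a gap.** Essential surjectivity in [T] uses Lemma 5.3 there. It asserts that a right bounded complex $X$ of $\mathcal T$-modules with finitely presented homology is perfect whenever $\operatorname{RHom}_{\mathcal T}(X,\mathcal T)$ is. For $d=2$ this can be justified, since $\mathcal T$ is Gorenstein [KR]. For $d\ge3$ and $k$ algebraically closed, $\mathcal T$ can be $\operatorname{proj}\Lambda$ for any finite-dimensional algebra $\Lambda$ [L]. The lemma then forces every finite-dimensional module $X$ with $\operatorname{Ext}^*_\Lambda(X,\Lambda)=0$ to vanish. This is the strong Nakayama conjecture, to which a counterexample has been announced [O]. Our proof needs no such statement.

Our tower is a form of the Adams tower of $\mathcal M\to\mathcal T$, familiar from nilpotent completion [Bou]. The induction in Step 3 is the usual dévissage by brutal truncations, as in the theory of weight structures [Bon].

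### Standard tools

We use basic facts on perfect complexes and homotopy colimits [BN], and the following three results. Here $\mathsf N$ and $\mathsf X$ are full triangulated subcategories of a triangulated category $\mathsf Y$.

* **(V1)** If $\mathsf Y(\mathsf N,Y)=0$, then $\mathsf Y(X,Y)=(\mathsf Y/\mathsf N)(X,Y)$ for all $X$ (Verdier).
* **(V2)** If every $Y\in\mathsf Y$ admits a map $X\to Y$ with $X\in\mathsf X$ and cone in $\mathsf N$, then $\mathsf X/(\mathsf X\cap\mathsf N)\simeq\mathsf Y/\mathsf N$ (Verdier; see [KS, §10.2]).
* **(KV)** The canonical functor $\mathcal C\to D^b(\mathcal E)/\mathsf P$ is a triangle equivalence [KV, R].

## 2. The known inputs

For an object or complex $X$ over $\mathcal E$, put $\hat X=\mathcal E(-,X)|_{\mathcal M}$. Idempotents split in $\mathcal M$, so $X\mapsto\hat X$ identifies $\mathsf K$ with the perfect complexes in $D(\operatorname{Mod}\mathcal M)$. We make this identification, take all subcategories to be closed under isomorphism, and write $H^iX$ for $H^i\hat X$. Thus
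$$\mathsf K(M,X[i])=(H^iX)(M)\qquad(M\in\mathcal M,\ X\in\mathsf K).\tag{4}$$
We often use that a bounded complex $X$ is a finite iterated extension of its shifted terms $X^i[-i]$.

**Lemma 1.**

(a) *For $E\in\mathcal E$, the module $\hat E$ has a finite resolution by modules $\hat M$ with $M\in\mathcal M$.*

(b) *A bounded complex $X$ over $\mathcal E$ is acyclic if and only if the homology of $\hat X$ vanishes on $\mathcal P$.*

*Proof.* (a) Put $E_0=E$. Form conflations $E_{i+1}\to M_i\to E_i$, where the deflation is the sum of a lifted right $\mathcal T$-approximation and a deflation from a projective. Then $0\to\hat E_{i+1}\to\hat M_i\to\hat E_i\to0$ is exact. By induction on $i$, the long exact sequences in $\mathcal C$ give $\mathcal C(\mathcal T,E_i[r])=0$ for $1\le r\le i\le d-1$. Hence $E_{d-1}\in\mathcal M$.

(b) Necessity is clear. Conversely, let $X^m$ be the last nonzero term. A deflation $P\to X^m$ with $P\in\mathcal P$ factors through $X^{m-1}\to X^m$. Since idempotents split in $\mathcal E$, the latter map is a deflation [Bü, Proposition 7.6]. Replace these two terms by its kernel and induct on the length. ∎

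By (a), $\hat X\in\mathsf K$ for every bounded complex $X$ over $\mathcal E$. By (b), $\mathsf A$ is the thick subcategory of $\mathsf K$ of objects whose homology vanishes on $\mathcal P$. In particular idempotents split in $\mathsf A$, so (1) gives
$$G:\mathsf A\xrightarrow{\ \sim\ }\operatorname{per}(\mathcal B^{op})^{op}.\tag{5}$$
Also $\mathsf K(\mathsf P,\mathsf A)=0$ by (4). So $G$ factors through $\mathsf S$, and (V1) gives
$$\mathsf S(X,B)=\mathsf K(X,B)\qquad(X\in\mathsf K,\ B\in\mathsf A).\tag{6}$$

**Lemma 2** (Palu). *There is a canonical triangle equivalence $\mathsf S/\mathsf A\simeq\mathcal C$.*

*Proof.* Let $Y\in K^b(\mathcal E)$. Since $\hat Y$ is perfect, there is a quasi-isomorphism $\hat X\to\hat Y$ with $X$ a bounded complex over $\mathcal M$. By Yoneda it comes from a chain map $X\to Y$, whose cone is acyclic by Lemma 1(b). Thus $\mathsf K/\mathsf A\simeq D^b(\mathcal E)$ by (V2). Divide by $\mathsf P$ and apply (KV). ∎

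For $M\in\mathcal M$, let $Q_M$ be the $\mathcal M$-module $\mathcal T(-,M)$. Let $I_M\subset\hat M$ consist of the maps that factor through $\mathcal P$. Choose a conflation $\Omega M\to P\to M$ with $P\in\mathcal P$. There are exact sequences
$$0\to I_M\to\hat M\xrightarrow{\ \pi\ }Q_M\to0,\qquad 0\to\widehat{\Omega M}\to\hat P\to I_M\to0,\tag{7}$$
the first of which is functorial in $M$. They show that $I_M\in\mathsf K$ and $Q_M\in\mathsf A$.

**Lemma 3.** *The standard t-structure of $D(\operatorname{Mod}\mathcal M)$ restricts to a bounded t-structure on $\mathsf A$. Its heart has enough projectives, namely the summands of the $Q_M$.*

*Proof.* Let $B\in\mathcal B$, and let $Z\in\mathcal E$ be its object of $0$-cycles. Then $\tau_{\le0}\hat B=(\cdots\to\hat B^{-1}\to\hat Z)$ lies in $\mathsf K$, and its homology vanishes on $\mathcal P$. So it lies in $\mathsf A$, and the t-structure restricts. It is clearly bounded.

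A module $H$ in the heart vanishes on $\mathcal P$, so $\pi$ induces
$$\operatorname{Hom}(Q_M,H)\cong\operatorname{Hom}(\hat M,H)=H(M).\tag{8}$$
Hence $Q_M$ is projective in the heart. Writing $H=H^0B$, we see that $H$ is a quotient of $\hat Z$, hence of some $\hat M$, hence of $Q_M$. ∎

*Remark.* In [T, §7] some further properties of $(\mathcal B,\mathcal U)$ are listed before the theorem. Two follow at once from (4): $\mathsf A(B,\mathcal U[N])=0$ when $B^i=0$ for all $i\le-N$, and $\mathsf A$ is Hom-finite when $\mathcal C$ is.

The $(d+1)$-Calabi–Yau property of $\mathsf A$ is recorded there without proof. Its source is the duality of [KR, Theorem 5.4]: if $\mathcal C$ is Hom-finite and $d$-Calabi–Yau, then $\mathsf K(H,X)^*\cong\mathsf K(X,H[d+1])$ canonically, for $X\in\mathsf K$ and $H$ a finitely presented $\mathcal T$-module. See [To, Theorem C] for a dg version. This property is not part of [T, Theorem 7.1], and I neither use nor reprove it.

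## 3. Proof of the theorem

Let $\mathsf K_n\subset\mathsf K$ consist of the objects isomorphic to a bounded complex $X$ over $\mathcal M$ with $X^i\in\mathcal P$ for all $i>-n$. The class $\mathsf K_n$ contains $\mathsf P$ and is closed under extensions. We have $\mathsf K_n[1]=\mathsf K_{n+1}\subset\mathsf K_n$ and $\mathsf K=\bigcup_n\mathsf K_n$. Applying (4) to each term gives
$$\mathsf K(\mathsf K_n,\mathsf A^{>-n})=0.\tag{9}$$

**Lemma 4 (tower).** *For $X=X_n\in\mathsf K_n$ there are triangles*
$$X_{m+1}\to X_m\to\bar X_m\to X_{m+1}[1]\qquad(m\ge n)$$
*in which $X_m\in\mathsf K_m$ and $\bar X_m$ is a finite iterated extension of objects $Q[i]$ with $Q\in\mathcal Q$ and $i\ge m$.*

*Proof.* By Lemma 1(a), $\widehat{\Omega M}\in\mathsf K_0$. So $I_M\in\mathsf K_1$ by the second sequence of (7). If $M\in\mathcal P$, then $I_M=\hat M\in\mathsf P$ and $Q_M=0$.

Now represent $X_m$ by a complex whose terms in degrees $>-m$ lie in $\mathcal P$, and apply the first sequence of (7) termwise. The resulting subcomplex $X_{m+1}$ and quotient complex $\bar X_m$ have the stated properties. ∎

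By the octahedral axiom, it follows that for every $X\in\mathsf K$ and every $m$ there is a triangle
$$X'\to X\to B\to X'[1]\qquad\text{with }X'\in\mathsf K_m,\ B\in\mathsf A.\tag{10}$$

**Lemma 5 (vanishing).** *Let $F\in\mathsf D$ satisfy $H^i(j^*F)=0$ for all $i\ge n$. Then $\mathsf D(GX,F)=0$ for all $X\in\mathsf K_n$.*

*Proof.* Take the tower of Lemma 4. By (1) and (2), $\mathsf D(G(Q[i]),F)=H^iF(Q)=0$ for $Q\in\mathcal Q$ and $i\ge n$. So $\mathsf D(G\bar X_m,F)=0$ for all $m\ge n$. Hence any map $GX\to F$ extends step by step along the sequence
$$GX=GX_n\to GX_{n+1}\to GX_{n+2}\to\cdots$$
in $\mathsf D$, and so factors through its homotopy colimit. The $i$-th homology of this homotopy colimit at $B\in\mathcal B$ is $\varinjlim_m\mathsf K(X_m,B[i])$. This vanishes by (9), since $B$ is bounded. So the homotopy colimit is zero. ∎

**Step 1. The functor $G:\mathsf S\to\mathsf D^{op}$ is fully faithful.**

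Fix a bounded complex $X$ over $\mathcal M$, and choose $n$ with $X^i=0$ for all $i\le-n$. Consider the morphism of homological functors of $Y$
$$G:\ \mathsf S(X,Y)\to\mathsf D(GY,GX).$$
It is bijective for $Y\in\mathsf A$, since both sides equal $\mathsf K(X,Y)$ by (6) and (1). Both sides vanish for $Y\in\mathsf K_n$:

* *Right side.* By (4), $H^iGX(Q)=\mathsf K(X,Q[i])=0$ for $Q\in\mathcal Q$ and $i\ge n$. So Lemma 5 applies.
* *Left side.* A morphism is a fraction $X\xrightarrow{f}Z\xleftarrow{s}Y$ with $\operatorname{cone}(s)\in\mathsf P$. Then $Z\in\mathsf K_n$, so we may assume $Z^i\in\mathcal P$ for $i>-n$. The projection onto the brutal truncation, $Z\to\sigma_{\le-n}Z$, is invertible in $\mathsf S$ and kills $f$.

For arbitrary $Y$, take a triangle $Y'\to Y\to B\to Y'[1]$ as in (10) with $m=n$. Both functors vanish on $Y'$ and $Y'[1]$, so bijectivity for $B$ gives bijectivity for $Y$.

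**Step 2. $GX\in\mathsf D_f$ for all $X\in\mathsf K$.**

For $M\in\mathcal M$, put $h_M=\mathcal Q(Q_M,-)$. By (2), (4) and (8), the homology of $j^*GM$ is concentrated in degree $0$, where it is freely generated by $\pi\in H^0GM(Q_M)$. Thus
$$j^*GM\cong h_M.\tag{11}$$
Hence $j^*GX$ is perfect for every $X\in\mathsf K$.

In the triangle (10) we have $GX'\in(\mathsf D^{op})^{\le-m}$, by (3) and (9). Therefore
$$\tau_{>-m}GX\cong\tau_{>-m}GB\cong G(\tau_{>-m}B),$$
which is perfect. This holds for every $m$.

**Step 3. If $j^*F$ is isomorphic to a bounded complex $L$ with terms of the form $h_M$, then $F$ lies in the essential image of $G$.**

We induct on the number of nonzero terms of $L$. If $L=0$, then Lemma 5 applies for every $n$. It gives $H^iF(B)=\mathsf D(G(B[i]),F)=0$ for all $B$ and $i$, so $F=0$.

Otherwise, shift so that the last nonzero term of $L$ is $L^0=h_M$. By (11), (2) and (1), the map
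$$j^*:\ \mathsf D(GM,F)\to\operatorname{Hom}(h_M,j^*F)=H^0F(Q_M)=\mathsf D(GQ_M,F)$$
is composition with $G\pi$. By the triangle $M\xrightarrow{\pi}Q_M\to I_M[1]\to M[1]$, its cokernel embeds in $\mathsf D(G(I_M[1]),F)$. This group vanishes by Lemma 5 with $n=1$.

So the inclusion $L^0\to L$ equals $j^*f$ for some $f:GM\to F$ in $\mathsf D$. Then $j^*\operatorname{cone}(f)\cong L/L^0$, and by induction $\operatorname{cone}(f)$ lies in the essential image of $G$. That image is a triangulated subcategory by Step 1, so it contains $F$.

**Conclusion.** Since idempotents split in $\mathcal T$, every object of $\mathcal Q$ is isomorphic to some $Q_M$. So Step 3 applies whenever $j^*F$ is perfect. With Step 2 this gives
$$\operatorname{im}G\ \subset\ \mathsf D_f\ \subset\ \{F:j^*F\text{ is perfect}\}\ \subset\ \operatorname{im}G.$$
By Step 1, $G:\mathsf S\to\mathsf D_f$ is an equivalence. By Lemma 2 and (5), it induces
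$$\mathcal C\simeq\mathsf S/\mathsf A\xrightarrow{\ \sim\ }\mathsf D_f/\operatorname{per}(\mathcal B^{op})^{op}=\operatorname{stab}(\mathcal B,\mathcal U).\qquad∎$$

## 4. The assumption on idempotents is necessary

This section is not needed for the proof. It shows that the Theorem covers every case in which the conclusion of [T, Theorem 7.1] holds.

**Proposition.** *Without any assumption on idempotents in $\mathcal T$, the functor $\tilde G$ is fully faithful, and every object of $\operatorname{stab}(\mathcal B,\mathcal U)$ is a summand of an object in its image. It is an equivalence if and only if idempotents split in $\mathcal T$.*

*Proof.* Steps 1–3 did not use the assumption. If $j^*F$ is perfect, it is a summand of a bounded complex $L$ with terms $h_M$. The cone of the complementary idempotent of $L$ is again such a complex, and is isomorphic to $j^*(F\oplus F[1])$. So $F\oplus F[1]\in\operatorname{im}G$ by Step 3.

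Since $\mathsf D_f$ is closed under summands, it is still the triangulated subcategory $\{F:j^*F\text{ is perfect}\}$. Its full triangulated subcategory $\operatorname{im}G$ contains $\operatorname{per}(\mathcal B^{op})^{op}$. Passing to quotients gives the first sentence.

Suppose that $\tilde G$ is an equivalence, and let $e\in\mathcal T(M,M)$ be idempotent. Since $G$ kills $\mathcal P$, the map $e$ induces an idempotent of $GM$. This splits in $\mathsf D$ [BN], hence in $\mathsf D_f$, hence in $\operatorname{stab}(\mathcal B,\mathcal U)$. So $e$ splits in $\mathcal C$, and therefore in $\mathcal T$, which is closed under summands. The converse is the Theorem. ∎

**Example.** Splitting of idempotents in $\mathcal E$ does not imply splitting in $\mathcal T$, even when $\mathcal C$ is Hom-finite and $d$-Calabi–Yau.

Let $k=\mathbb F_2$ and $R=k[t,t^{-1}]$, with $\deg t=d$ and zero differential. Then $\operatorname{per}R$ is the semisimple category of graded $R$-modules of finite rank. It is Hom-finite and $d$-Calabi–Yau.

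Choose a quasi-isomorphism of dg algebras $A\to M_2(R)$ with $A$ free as a graded algebra. Let $\mathcal E$ be the category of cofibrant dg $A$-modules that are finitely generated as graded modules, with the graded split conflations. This is a Frobenius category with split idempotents. The functor $-\otimes_AR^2$ embeds $\mathcal C$ as a full triangulated subcategory of $\operatorname{per}R$ containing $R^2$.

Projective modules over a free algebra are free [C]. So $X\otimes_AR^2$ has even rank over $R$ for every $X\in\mathcal E$, and hence so does its homology. It follows that $\mathcal T=\{R^{2n}:n\ge0\}$ is $d$-cluster tilting in $\mathcal C$. The idempotent $\operatorname{diag}(1,0)$ of $R^2$ does not split in $\mathcal T$.
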